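# A short proof of the Ma–Shen–Xie lower bound for Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Shen and Xie proved that, for every $C>1$, Erdős's lower bound on the Ramsey number $r(\ell,C\ell)$ can be improved by an exponential factor. We give a self-contained proof of about two pages, based on a finite-field colouring of Bradač. It uses the rank of a triangular matrix, Chebyshev's inequality, a union bound and the convexity of one function. It also gives an explicit improved base for every $C>1$.

## 1. Introduction

The Ramsey number $r(\ell,k)$ is the least $n$ such that every red–blue colouring of the edges of $K_n$ contains a red $K_\ell$ or a blue $K_k$. For $C>1$, let $p_C\in(0,1/2)$ be the unique solution of
$$C=\frac{\log p_C}{\log(1-p_C)}.$$
Erdős's random colouring [4] gives $r(\ell,C\ell)\ge (p_C^{-1/2}+o(1))^\ell$. For more than seventy years his bound was improved only by a constant factor, due to Spencer [10]. Then Ma, Shen and Xie [7] proved the following.

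**Theorem 1 (Ma–Shen–Xie).** *For every $C>1$ there is $\varepsilon>0$ such that, for all sufficiently large $\ell$,*
$$r(\ell,\lfloor C\ell\rfloor)\ge \bigl(p_C^{-1/2}+\varepsilon\bigr)^\ell .$$

### Previous work

The proof in [7] colours pairs of random points on a high-dimensional sphere. It estimates the probabilities of red and blue cliques to second order.

The simplest earlier proof that I know of is due to Hunter, Milojević and Sudakov [5], who use Gaussian vectors instead. It requires a reduction to "perfect sequences", the Bartlett decomposition, exponential moments of quadratic forms in truncated Gaussians, and a reverse induction. For large $C$ it gives the base $e^{1/24}p_C^{-1/2}$. Lin and Niu [6] sharpened this analysis. There is also an unpublished manuscript of Sahasrabudhe [9], which I have not seen.

In his work on off-diagonal Ramsey numbers, Bradač [2] introduced a colouring defined by pairs of vectors over a finite field. Two of his results improve Theorem 1 at the ends of the range of $C$.

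- For every $\delta>0$ there is $L$ such that $r(\ell,k)\ge(k/\ell)^{(1-\delta)\ell}$ whenever $\ell\ge L$ and $k\ge L\ell$ [2, Theorem 1.3]. This covers all sufficiently large $C$.
- For fixed $C>1$ and large $\ell$, one has $r(\ell,C\ell)\ge (2^{1-1/(2C)})^\ell$ [2, Theorem 1.4]. This covers $C$ close to $1$, but the base is always below $2$, whereas $p_C^{-1/2}>2$ for $C\ge5$.

### What is new

We show that Bradač's colouring proves Theorem 1 for **every** $C>1$, by a single elementary count. For a prime power $q$, put
$$\gamma_q=\frac{\log (1/q)}{\log(1-1/q)},\qquad B_q(C)=q^{\,1-\gamma_q/(2C)}.$$

**Theorem 2.** *For every prime power $q$ and all positive integers $d$ and $k$,*
$$r(d+1,k)>\frac1{72k}\;q^{\,d-\gamma_q d^2/(2k)} .$$

**Lemma 3.** *For every $C>1$ there is $q\in\{3\}\cup\{2,4,8,16,\dots\}$ with $B_q(C)>p_C^{-1/2}$.*

*Proof of Theorem 1.* Take $q$ from Lemma 3 and let $\ell\ge2$. Apply Theorem 2 with $d=\ell-1$ and $k=\lfloor C\ell\rfloor$. Since $Cd\le k\le C\ell$, we get
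$$r(\ell,\lfloor C\ell\rfloor)>\frac{B_q(C)^{\ell-1}}{72\,C\ell}. \tag{1}$$
Hence any positive $\varepsilon<B_q(C)-p_C^{-1/2}$ works. ∎

The colouring and the rank argument below are Bradač's. Splitting the count into steps that shrink a candidate set and steps that have few choices is the method of Alon and Rödl [1], as adapted in [2]. Random sampling from an algebraic graph was used earlier by Mubayi and Verstraëte [8] and by Conlon and Ferber [3].

The contribution here is a sharper form of the count, valid over every finite field, together with Lemma 3, which shows that the resulting bounds cover all $C>1$. The case $q=2$ recovers Bradač's base $2^{1-1/(2C)}$. No result from the cited papers is used in the proofs.

## 2. Proof of Theorem 2

Let $V=\mathbb F_q^d$, with the bilinear form $x\cdot y=\sum_i x(i)y(i)$. Write
$$Q=q^d,\qquad \gamma=\gamma_q,\qquad \theta=1-\frac1q=q^{-1/\gamma},\qquad \rho=\Bigl(1+\frac1k\Bigr)\theta .$$
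Put $R=q^{\,d-\gamma d^2/(2k)}$ and $n=\lfloor R/(72k)\rfloor$. It suffices to colour $K_n$ with no red $K_{d+1}$ and no blue $K_k$. We may assume $n\ge1$.

### The colouring

Let $\Omega=\{(x,y)\in V^2: x\cdot y\ne0\}$. Then
$$|\Omega|=(Q-1)\,\theta Q\ge Q^2/4.$$
Give the vertices $i=1,\dots,n$ independent, uniformly random labels $(x_i,y_i)\in\Omega$. For $i<j$, colour the edge $ij$
$$\text{red if } x_i\cdot y_j=0,\qquad\text{blue if } x_i\cdot y_j\ne0 .$$

**There is never a red $K_{d+1}$.** On the vertices of such a clique, the matrix $(x_i\cdot y_j)$ would be triangular with nonzero diagonal, and so would have rank $d+1$. But it is the product of a $(d+1)\times d$ matrix and a $d\times(d+1)$ matrix, so its rank is at most $d$.

It remains to show that the expected number of blue copies of $K_k$ is less than $1$.

### An application of Chebyshev's inequality

For $S\subseteq V\setminus\{0\}$ and $x\in V$, let
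$$S(x)=\{y\in S: x\cdot y\ne0\}.$$
Call $x$ *exceptional for $S$* if $|S(x)|>\rho|S|$.

**Claim.** *For every $S\subseteq V\setminus\{0\}$, there are at most $k^2Q$ pairs $(x,y)$ such that $x$ is exceptional for $S$ and $y\in S$.*

*Proof.* Assume $S\neq\emptyset$, and choose $x\in V$ uniformly at random. For each $y\in S$, the event $x\cdot y\ne0$ has probability $\theta$.

If $y$ and $y'$ are not proportional, then $(x\cdot y,\,x\cdot y')$ is uniform on $\mathbb F_q^2$, so their two events are independent. If they are proportional, the two events coincide. Each $y$ is proportional to at most $q-1$ elements of $S$, including itself. Therefore
$$\mathbb E\,|S(x)|=\theta|S|,\qquad \operatorname{Var}|S(x)|\le |S|\,(q-1)\,\theta(1-\theta)=\theta^2|S| .$$
By Chebyshev's inequality, $x$ is exceptional with probability at most
$$\frac{\theta^2|S|}{(\theta|S|/k)^2}=\frac{k^2}{|S|}.$$
So there are at most $k^2Q/|S|$ choices for $x$, and there are $|S|$ choices for $y$. ∎

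### Counting blue cliques

Call a sequence $(x_1,y_1),\dots,(x_k,y_k)$ of elements of $\Omega$ *blue* if $x_i\cdot y_j\neq0$ for all $i<j$. Let $N$ be the number of blue sequences. Any given $k$ vertices form a blue clique with probability $N/|\Omega|^k$.

Given a blue sequence, define nested sets by
$$S_1=V\setminus\{0\},\qquad S_{j+1}=S_j(x_j).$$
Then $S_j$ is determined by the first $j-1$ pairs, and $y_j\in S_j$. Call step $j$ *exceptional* if $x_j$ is exceptional for $S_j$, and *ordinary* otherwise.

Fix which steps are ordinary, in one of $2^k$ ways, and let $t$ be the number of ordinary steps. Now choose the pairs $(x_j,y_j)$ in order.

- At an exceptional step there are at most $k^2Q$ choices, by the Claim.
- At an ordinary step preceded by $s$ ordinary steps, we have $|S_j|\le\rho^sQ$. Indeed, each ordinary step multiplies the size of the set by at most $\rho$, and no step increases it. So there are at most $Q\,|S_j|\le\rho^sQ^2$ choices.

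The number of blue sequences with this pattern is therefore at most
$$(k^2Q)^{k-t}\prod_{s=0}^{t-1}\bigl(\rho^sQ^2\bigr)\;\le\;(k^2Q)^k\,Q^t\rho^{\binom t2}.$$
Since $t\le k$ and $\theta\ge1/2$,
$$\rho^{\binom t2}=\Bigl(1+\frac1k\Bigr)^{\binom t2}\theta^{-t/2}\,\theta^{t^2/2}\le (2e)^{k/2}\,\theta^{t^2/2}\le3^k\,\theta^{t^2/2}.$$
The quadratic $dt-t^2/(2\gamma)$ is largest at $t=\gamma d$, so
$$Q^t\theta^{t^2/2}=q^{\,dt-t^2/(2\gamma)}\le q^{\gamma d^2/2}=(Q/R)^k.$$
Summing over the $2^k$ patterns gives $N\le(6k^2Q^2/R)^k$. Hence the expected number of blue copies of $K_k$ is
$$\binom nk\frac{N}{|\Omega|^k}\le\Bigl(\frac{en}{k}\cdot\frac{24k^2}{R}\Bigr)^k\le\Bigl(\frac e3\Bigr)^k<1 .$$
Some choice of labels therefore gives no blue $K_k$. Thus $r(d+1,k)\ge n+1>R/(72k)$. ∎

## 3. Proof of Lemma 3

For a prime power $q$ and $p\in(0,1/2)$, put
$$u=\log_q\frac1p,\qquad v=\frac{\log(1-p)}{\log(1-1/q)},\qquad h_q(p)=(u-1)^2+v .$$
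At $p=p_C$ we have $\gamma_q/C=v/u$ and $p_C^{-1/2}=q^{u/2}$. Consequently
$$\log_q\frac{B_q(C)}{p_C^{-1/2}}=1-\frac v{2u}-\frac u2=\frac{1-h_q(p_C)}{2u}.$$
Since $u>0$, it suffices to find, for each $p\in(0,1/2)$, a $q$ in the given set with $h_q(p)<1$.

The formula for $h_q$ defines a convex function of $p$ on $(0,1/q]$. Indeed, $v$ is convex, and $u-1$ is convex and nonnegative there, so its square is convex too. Also $h_q(1/q)=1$. So if $h_q(p_0)<1$ for some $p_0<1/q$, then $h_q<1$ on all of $[p_0,1/q)$.

- **For $q=2$, take $p_0=1/3$.** Here $u-1=v=\log_2(3/2)<3/5$, because $3^5<2^8$. Hence $h_2(p_0)<\frac9{25}+\frac35<1$.
- **For $q\ge3$, take $p_0=1/(2q)$.** Here $u-1=\log_q2<2/3$, because $2^3<3^2$. Also $v\le1/2$, because $(1-\frac1{2q})^2\ge1-\frac1q$. Hence $h_q(p_0)<\frac49+\frac12<1$.

The values $q=2,3,4,8,16,\dots$ therefore handle the intervals
$$\Bigl[\tfrac13,\tfrac12\Bigr),\quad\Bigl[\tfrac16,\tfrac13\Bigr),\quad\Bigl[\tfrac18,\tfrac14\Bigr),\quad\Bigl[\tfrac1{16},\tfrac18\Bigr),\quad\Bigl[\tfrac1{32},\tfrac1{16}\Bigr),\quad\dots$$
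respectively. These intervals cover $(0,1/2)$. ∎

This completes the proof of Theorem 1.

## 4. Remarks

**Where the gain comes from.** When $C=\gamma_q$ we have $p_C=1/q$ and $B_q(C)=\sqrt q$, which is exactly Erdős's base. As $C$ grows past $\gamma_q$, the independent random colouring must lower its red density to avoid a red $K_\ell$. The algebraic colouring keeps red density about $1/q$, because the rank argument excludes a red $K_\ell$ for every $n$. Lemma 3 shows that this advantage lasts until the next field takes over.

**The size of the gain.** The table compares Erdős's base with the base in (1), rounded to two decimals. The entry for $C=2$ is Bradač's.

| $C$ | 2 | 3 | 5 | 10 | 100 |
|---|---|---|---|---|---|
| $p_C^{-1/2}$ | 1.62 | 1.77 | 2.02 | 2.46 | 5.47 |
| $B_q(C)$ | 1.68 | 1.83 | 2.23 | 2.86 | 8.82 |
| $q$ | 2 | 3 | 3 | 4 | 16 |

For example, Theorem 1 holds at $C=5$ with $\varepsilon=0.2$. The explicit, unoptimised value given in [7, Section 9] is below $10^{-19}$ there.

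**Why the sharper count matters.** The counting lemmas for general $q$ in [2, Section 2.3] treat a vector as exceptional when it removes at most half the expected number of candidates. They also use the trivial bound on the number of choices at every other step. We instead put the threshold for $|S(x)|$ within a factor $1+1/k$ of its mean, and we use the constraint $y_j\in S_j$ at ordinary steps as well.

Each change saves a factor of about two in the loss term $\gamma_q/(2C)$. If that term were doubled, the best base at $C=5$ would be $2^{4/5}<1.75$, which is below Erdős's.

**Uniformity.** Both $B_q(C)$ and $p_C$ are continuous in $C$. By Lemma 3, finitely many $q$ therefore suffice on any compact subset of $(1,\infty)$, and the best of their gains is bounded away from zero there. By (1), both $\varepsilon$ and the threshold for $\ell$ in Theorem 1 can be chosen uniformly on such a set, as in [7, Corollary 1.2].
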